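\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZD}{\ZZ/2\ZZ}
\newcommand{\TCC}{\underline{\CC}}
\newcommand{\DB}{\bar{\partial}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon_{\mathfrak{p}^{\pm}}}
\newcommand{\raut}[1]{\RR GL(#1)}
\newcommand{\rop}[1]{\RR\mathcal{C}(#1)}
\newcommand{\rfun}{\RR\mathcal{C}^{\infty}(\Sigma,\CC^*)}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\id}{id}

\newtheorem{Theo}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
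\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\title{Real automorphisms, transposition and the determinant bundle\\
{\large Automorphismes r\'eels, transposition et fibr\'e d\'eterminant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textbf{Abstract}}

We give a short proof of Cr\'etois's formula for the sign with which an automorphism of a real bundle over a real curve acts on the orientations of the determinant bundle of real Cauchy-Riemann operators. Stabilization shows that this sign, corrected by terms read on the real locus, depends only on the determinant of the automorphism. It can therefore be computed on a square root of the canonical bundle. There the automorphism acts as the composite of two transpositions, and each of them contributes the parity of a $Spin$ structure.

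\medskip
\centerline{\textbf{R\'esum\'e}}

Nous donnons une preuve courte de la formule de Cr\'etois pour l'action d'un automorphisme r\'eel sur les orientations du fibr\'e d\'eterminant. Par stabilisation, le calcul se ram\`ene \`a une racine carr\'ee du fibr\'e canonique. L'automorphisme y agit comme la compos\'ee de deux transpositions, dont chacune fournit la parit\'e d'une structure $Spin$.

\medskip
\textsc{AMS Classification}: 14H60, 53D45.

\textsc{Keywords}: real curves, Cauchy-Riemann operators, determinant bundle, $Spin$ structures, Arf invariant.

\tableofcontents

\section*{Introduction}

Let $(\Sigma,c)$ be a real curve: a closed connected oriented surface of genus $g$ with an orientation-reversing involution. We assume that the fixed locus $\RR\Sigma$ is not empty, and call its components $C_1,\ldots,C_k$. By a \emph{real bundle} we mean a complex vector bundle $N$ over $\Sigma$ with an antilinear involution $c_N$ covering $c$. The fixed points of $c_N$ form a vector bundle $\RR N$ over $\RR\Sigma$. The determinant lines of the real Cauchy-Riemann operators on $N$ form a line bundle $\Det(N)$ over a contractible space, so $\Det(N)$ has exactly two orientations. Let $\raut{N}$ be the group of automorphisms of $(N,c_N)$ covering the identity of $\Sigma$. Each of its elements either preserves or exchanges the two orientations. Deciding which is a basic step in orienting moduli spaces of real pseudoholomorphic curves (see \cite{Cre2,GZ2}). Cr\'etois settled the question in \cite{Cre}, and the purpose of this article is to give a short proof of his result.

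The answer involves two actions of an element $f\in\raut{N}$. First, $f$ permutes the $2k$ $Pin^\pm$ structures of the bundles $\RR N_{|C_i}$; we write $\eps(f)\in\{\pm1\}$ for the signature of this permutation. Second, $h=\det f$ belongs to the group $\rfun$ of smooth functions $h:\Sigma\to\CC^*$ with $h\circ c=\bar h$, and this group acts on the real $Spin$ structures $\zeta$ of $\Sigma$ (see \S\ref{spin}). Such a structure has a first Stiefel-Whitney class $w_\zeta\in H^1(\RR\Sigma,\ZD)$, which $h$ preserves. The effect of $h$ on its bordism class is thus measured by
\[
\Ar(h,\zeta)=\Arf(h\cdot\zeta)-\Arf(\zeta)\in\ZD .
\]
This depends on $\zeta$ only through $w=w_\zeta$ (see Remark \ref{indep}), and we denote it by $\Ar^w(f)$.

\begin{Theo}[Cr\'etois]\label{thA}
Let $N$ be a real bundle of any rank over $(\Sigma,c)$, with $\deg N=g+1 \bmod 2$. Every $f\in\raut{N}$ acts on the orientations of $\Det(N)$ with sign $\eps(f)(-1)^{\Ar^{w_1(\RR N)}(f)}$.
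\end{Theo}

In arbitrary degree one more term is needed. For $w\in H^1(\RR\Sigma,\ZD)$, let $\beta(h,w)\in\ZD$ be the parity of the number of components $C_i$ on which $h$ is negative and $w$ vanishes. Choose any real $Spin$ structure $\zeta$ and put, as in \cite{Cre},
\[
s_{top}(h)=\Ar(h,\zeta)+\beta(h,w_\zeta),\qquad
s_N(f)=s_{top}(\det f)+\beta(\det f,w_1(\RR N)).
\]

\begin{Theo}[Cr\'etois]\label{thB}
Let $N$ be a real bundle of any rank and degree over $(\Sigma,c)$. Every $f\in\raut{N}$ acts on the orientations of $\Det(N)$ with sign $\eps(f)(-1)^{s_N(f)}$.
\end{Theo}

The proof in \cite{Cre} chooses generators of $\pi_0\rfun$ adapted to the topological type of the curve. It follows the cokernels of the operators along the corresponding paths, by means of cyclic covers and a transversality argument, and then changes the degree by elementary transformations. Two other approaches are known to us. In rank one, Okonek and Teleman \cite{OT1,OT2} compute the first Stiefel-Whitney class of the real theta bundle from its Appell-Humbert data and Riemann's singularity theorem. Georgieva \cite{Geo} and Georgieva and Zinger \cite{GZ1} work on a half of the curve, separate off the contributions of its boundary circles and crosscaps, and express the sign by ordinary and equivariant Stiefel-Whitney classes. The articles \cite{Cre2,Geo,GZ1,GZ2} also treat diffeomorphisms of the curve, which we do not consider.

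Our proof has two steps. The first (Theorem \ref{reduction}) removes the dependence on the rank, the degree and $w_1(\RR N)$ at the same time, by embedding all the bundles in one trivial bundle. The second (Theorem \ref{spinor}) treats a square root of the canonical bundle, on which conjugation by $h$ is the composite of two transpositions. We need no generators of $\pi_0\rfun$, no transversality, gluing or theta functions, and no distinction between separating and non-separating curves. Besides standard facts on determinant lines and $Pin^\pm$ structures, the proof uses the Riemann-Roch theorem and, in its last lines, the classical description of the Arf invariant as the parity of a theta characteristic.

Several ingredients are borrowed. The use of products of two reflections and of the $2$-connectedness of $SL_n(\CC)$ comes from \cite{Cre}. The correction terms of \S\ref{partie2} are the boundary terms of \cite[Theorem 1.1]{Geo} and \cite[Theorem 1.1]{GZ1}. Orienting Fredholm operators by finite rank correctors is due to Benevieri and Furi \cite{BF}, and the skew-symmetry of $\DB$ on a theta characteristic is the starting point of Atiyah \cite{At}. The formula of Theorem \ref{spinor} is, in another language, that of Okonek and Teleman, whose argument also rests on Serre duality through the symmetry of the theta divisor. Our contribution is its direct proof by two transpositions, which we have not found in the literature, and the single reduction of the general case to it.

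Section \ref{partie1} gathers the elementary properties of the sign and of $\raut{N}$. Section \ref{partie2} contains the reduction. Section \ref{partie3} contains the computation for $Spin$ structures and the proofs of Theorems \ref{thA} and \ref{thB}.

\section{Real automorphisms and their signs}\label{partie1}

The elements of $\raut{N}$ do not move the complex structure of $\Sigma$. We may therefore fix, once and for all, a complex structure for which $c$ is antiholomorphic. Conjugation acts on sections of $N$ by $\bar s=c_N\circ s\circ c$ and on forms by $\alpha\mapsto\overline{c^*\alpha}$; an index $+1$ denotes the invariant elements. Let $\rop{N}$ be the affine space of $\CC$-linear Cauchy-Riemann operators on $N$ which commute with conjugation. We regard them as operators on smooth sections,
\[
D:\Gamma(N)_{+1}\longrightarrow\Gamma(\Lambda^{0,1}\Sigma\otimes N)_{+1}.
\]
The fibre of $\Det(N)$ at $D$ is $\det D=\Lambda^{\max}\ker D\otimes(\Lambda^{\max}\coker D)^*$ (see \cite[Appendix A.2]{MS} and \cite{Zin}). An automorphism $f$ sends $D$ to $f^{-1}Df$ and identifies the two determinant lines. We write $(-1)^{\sigma(N,f)}$, with $\sigma(N,f)\in\ZD$, for the sign of its action on the orientations of $\Det(N)$. Identities between signs and parities are always meant in $\ZD$.

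By continuity of the action, $\sigma(N,\cdot)$ is a homomorphism which is constant on homotopy classes. The natural isomorphism $\det(D\oplus D')=\det D\otimes\det D'$ gives
\begin{equation}\label{sum}
\sigma(N\oplus M,f\oplus\id)=\sigma(N,f).
\end{equation}
The automorphism $-\id$ fixes every $D$ and acts on $\det D$ by $(-1)^{\dim\ker D+\dim\coker D}$. The kernel and cokernel of $D$ are real forms of $H^0$ and $H^1$, so for a line bundle $M$ the Riemann-Roch theorem gives
\begin{equation}\label{RR}
\sigma(M,-\id)=\deg M+1-g .
\end{equation}

We denote by $\TCC^n$ the trivial bundle with its standard conjugation. Its automorphisms are the maps $u:\Sigma\to GL_n(\CC)$ with $u\circ c=\bar u$.

\begin{Lemma}\label{summand}
Every real bundle $N$ is a direct summand of $\TCC^n$ for all large $n$.
\end{Lemma}

\begin{proof}
Take finitely many smooth sections spanning every fibre, and replace each such section $s$ by the two invariant sections $s+\bar s$ and $i(s-\bar s)$. This gives an equivariant surjection $\TCC^n\to N$, and adding zero sections increases $n$. The kernel and its orthogonal complement are stable under conjugation, and the latter is isomorphic to $N$.
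\end{proof}

\begin{Lemma}\label{homotopy}
Let $u\in\raut{\TCC^n}$ have determinant $1$. If each loop $u_{|C_i}$ is contractible in $SL_n(\RR)$, then $u$ is homotopic to the identity in $\raut{\TCC^n}$.
\end{Lemma}

\begin{proof}
Lift to $\Sigma$ a triangulation of the bordered surface $\Sigma/c$. The cells not contained in $\RR\Sigma$ come in pairs exchanged by $c$. By hypothesis we have a homotopy from $u$ to $\id$ over $\RR\Sigma$, with values in $SL_n(\RR)$. We extend it over the other cells by increasing dimension. For one cell $e$ of each pair, the homotopy is already defined on $\partial(e\times[0,1])$, a sphere of dimension at most $2$. It extends to $e\times[0,1]$ because $SL_n(\CC)$ is $2$-connected. On $c(e)$ we use the conjugate extension.

Finally, approximate this homotopy uniformly by a smooth matrix-valued homotopy $v_t$ with the same ends. Then $\frac12(v_t+\overline{v_t\circ c})$ is equivariant, and it is invertible if the approximation is close enough.
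\end{proof}

\section{Reduction to the determinant of the automorphism}\label{partie2}

Let $f\in\raut{N}$. Put $p_i(f)=0$ if $f$ fixes the two $Pin^\pm$ structures of $\RR N_{|C_i}$, and $p_i(f)=1$ if it exchanges them. Thus $\eps(f)=(-1)^{\sum_ip_i(f)}$. Put also $w_i(N)=\pair{w_1(\RR N)}{[C_i]}$, and let $\epsilon_i(f)$ be $0$ or $1$ according as $\det f$ is positive or negative on $C_i$. (From now on, a Stiefel-Whitney class of $\RR N$ is always written with the symbol $\RR$.) We define
\begin{equation}\label{delta}
\Delta(N,f)=\sigma(N,f)+\sum_{i=1}^kp_i(f)+\sum_{i=1}^k\epsilon_i(f)\bigl(1+w_i(N)\bigr).
\end{equation}
The last sum is $\beta(\det f,w_1(\RR N))$. Each term is a homomorphism in $f$, hence so is $\Delta(N,\cdot)$. Theorem \ref{thB} is the assertion that $\Delta(N,f)=s_{top}(\det f)$. In this section we prove the following part of it.

\begin{Theorem}\label{reduction}
Let $N$ and $N'$ be any two real bundles over $(\Sigma,c)$, and let $f\in\raut{N}$ and $f'\in\raut{N'}$. If $\det f=\det f'$ as functions on $\Sigma$, then $\Delta(N,f)=\Delta(N',f')$.
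\end{Theorem}

\subsection{$Pin^\pm$ structures and stabilization}

Recall that a vector bundle $V$ over $\RR$ admits a $Pin^+$ (resp.\ $Pin^-$) structure if and only if $w_2(V)$ (resp.\ $w_2(V)+w_1(V)^2$) vanishes, and that over a circle there are exactly two such structures (see \cite{KT}).

\begin{Lemma}\label{pin}
Let $f\in\raut{N}$.
\begin{enumerate}[(i)]
\item If $N$ has rank one, then $p_i(f)=0$.
\item For every real bundle $M$, we have $p_i(f\oplus\id_M)=p_i(f)+\epsilon_i(f)\,w_i(M)$.
\item If $N=\TCC^n$ with $n\geq3$, $\det f=1$ and $p_i(f)=0$, then the loop $f_{|C_i}$ is contractible in $SL_n(\RR)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $V_f\to C_i\times S^1$ be the mapping torus of $f$ on $\RR N_{|C_i}$. A $Pin^\pm$ structure on $V_f$ amounts to one on $\RR N_{|C_i}$ together with a lift of $f$ to it. Hence $V_f$ admits one exactly when $p_i(f)=0$. Squares of classes of degree one vanish on a torus, so for either sign
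\[
p_i(f)=\pair{w_2(V_f)}{[C_i\times S^1]}.
\]
This proves (i). Let $a$ and $b$ be the classes of degree one coming from $C_i$ and $S^1$. Then $w_1(V_f)=w_i(N)\,a+\epsilon_i(f)\,b$, while the mapping torus of $\id_M$ has total Stiefel-Whitney class $1+w_i(M)\,a$. The Whitney formula gives (ii).

In (iii), $f$ fixes the product $Pin^\pm$ structure, so the loop $f_{|C_i}$ lifts to a loop in the connected double cover of $SL_n(\RR)$. This cover is simply connected for $n\geq3$.
\end{proof}

When we pass from $(N,f)$ to $(N\oplus M,f\oplus\id)$, the first term of \eqref{delta} is unchanged by \eqref{sum}. The other two both change by $\sum_i\epsilon_i(f)w_i(M)$, by Lemma \ref{pin}(ii) and by additivity of $w_i$. Therefore
\begin{equation}\label{stable}
\Delta(N\oplus M,f\oplus\id)=\Delta(N,f).
\end{equation}

\subsection{Automorphisms with the same determinant}

\begin{proof}[Proof of Theorem \ref{reduction}]
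Choose a point $x_j$ on each $C_j$. Let $M_0=\TCC$ and $M_j=\mathcal{O}(x_j)$ for $1\leq j\leq k$, with their natural real structures. For $j\geq1$ the canonical section of $\RR M_j$ vanishes only at $x_j$, and transversally. Hence $w_i(M_j)=\delta_{ij}$ for $1\leq i\leq k$ and $0\leq j\leq k$.

By Lemma \ref{summand}, there is an $n\geq3$ such that each of $N,N',M_0,\ldots,M_k$ is a direct summand of $\TCC^n$. Extending $f$ and $f'$ by the identity changes neither their determinants nor, by \eqref{stable}, the values of $\Delta$. So we may assume that $N=N'=\TCC^n$, and we drop the bundle from the notation.

Write $\TCC^n=M_j\oplus M_j'$ and let $r_j=(-\id)\oplus\id$ be the corresponding reflection. It has determinant $-1$. By Lemma \ref{pin}(i) and (ii),
\[
p_i(r_j)=w_i(M_j')=w_i(M_j)=\delta_{ij}.
\]
By \eqref{stable} and \eqref{RR}, and since $\deg M_j=\sum_i\delta_{ij}$,
\[
\Delta(r_j)=\Delta(M_j,-\id)=(\deg M_j+1-g)+\sum_{i=1}^k(1+\delta_{ij})=1-g+k,
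\]
which does not depend on $j$. Thus $t_j=r_0r_j$ satisfies $\det t_j=1$, $p_i(t_j)=\delta_{ij}$ and $\Delta(t_j)=0$.

Let $u$ be the product of $f^{-1}f'$ with those $t_j$ for which $p_j(f^{-1}f')=1$. Then $\det u=1$ and every $p_i(u)$ vanishes. By Lemmas \ref{pin}(iii) and \ref{homotopy}, $u$ is homotopic to the identity, so $\sigma(u)=0$. All the terms of $\Delta(u)$ therefore vanish, and $\Delta(f')-\Delta(f)=\Delta(u)=0$.
\end{proof}

\section{Automorphisms of a square root of the canonical bundle}\label{partie3}

By Theorem \ref{reduction}, it remains to compute the sign of a function $h\in\rfun$ on a single line bundle of our choice.

\subsection{Real $Spin$ structures}\label{spin}

Let $K=\Lambda^{1,0}\Sigma$ be the canonical bundle. We represent a real $Spin$ structure $\zeta$ by a real line bundle $L$ together with a smooth isomorphism $m:L\otimes L\to K$ commuting with conjugation, and we put $w_\zeta=w_1(\RR L)$. There is a unique Cauchy-Riemann operator $D_m$ on $L$ for which $m$ is holomorphic: the local sections $e$ with $m(e,e)=dz$ are declared holomorphic. By uniqueness, $D_m$ belongs to $\rop{L}$. We put
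\[
d(m)=\dim_\RR\ker D_m=\dim_\CC H^0(\Sigma,(L,D_m)).
\]
Conversely, let $L$ be a holomorphic square root of $K$ with an antiholomorphic real structure. Conjugation is an antilinear involution of the line $H^0(\Sigma,K\otimes L^{-2})$, so it fixes an isomorphism $m$. Our description thus agrees with the usual one by real theta characteristics.

A function $h\in\rfun$ is an automorphism of $T\Sigma$ and of $K$, and acts on $Spin$ structures by pull-back:
\[
h\cdot(L,m)=(L,hm).
\]
The convention is immaterial, since $h:L\to L$ is an isomorphism from $(L,hm)$ to $(L,h^{-1}m)$.

We shall use the following classical facts.
\begin{enumerate}[(S1)]
\item If $\RR\Sigma\neq\emptyset$, every $w\in H^1(\RR\Sigma,\ZD)$ with $w([\RR\Sigma])=g+1$ is the class $w_\zeta$ of a real $Spin$ structure. Moreover $w_1(\RR N)([\RR\Sigma])=\deg N \bmod 2$ for every real bundle $N$ (see \cite{GH,Nat}).
\item On any closed Riemann surface, the Arf invariant of a $Spin$ structure, which is its bordism class, is the parity of the dimension of the space of holomorphic sections of the corresponding square root of $K$ (Atiyah \cite{At}, Johnson \cite{Joh}). Thus $\Arf(L,m)=d(m)\bmod2$.
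\end{enumerate}
The first fact is what gives a meaning to the statements of Theorems \ref{thA} and \ref{thB}. Neither is used in the proof of the next result.

\begin{Theorem}\label{spinor}
For every real $Spin$ structure $(L,m)$ and every $h\in\rfun=\raut{L}$,
\[
\sigma(L,h)=d(m)+d(hm).
\]
\end{Theorem}

\subsection{Orientations and transposition}

Put $E=\Gamma(L)_{+1}$ and $F=\Gamma(\Lambda^{0,1}\Sigma\otimes L)_{+1}$. Extend $m$ by $m(s,\alpha\otimes s')=\alpha\wedge m(s,s')$, and set
\[
\pair{s}{\eta}_m=i\int_\Sigma m(s,\eta),\qquad s\in E,\ \eta\in F.
\]
The form $\Omega=m(s,\eta)$ satisfies $c^*\Omega=\overline\Omega$ and $c$ reverses the orientation, so this pairing is real. It is non-degenerate because its complexification is. We omit the index $m$ when there is no ambiguity.

We first describe the orientations of $\Det(L)$ in the manner of \cite{BF}. Since $\deg L=g-1$, every $D\in\rop{L}$ has index zero. Consider the finite rank operators $P:E\to F$ of the form
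\[
P=\sum_j\pair{\cdot}{\eta_j}\,\eta'_j,\qquad \eta_j,\eta_j'\in F.
\]
This class is independent of $m$ and stable under conjugation by $h$. We call $P$ a \emph{corrector} of $D$ if $D+P$ is bijective. By elliptic regularity and the vanishing of the index, it suffices that $D+P$ be injective, and this condition is open in $D$. Every $D$ has a corrector: take the $\eta_j$ dual to a basis of $\ker D$, and for the $\eta_j'$ a basis of a complement of the image of $D$. Let $\GG$ be the set of all bijective operators $T=D+P$. Such a $T$ determines $D$, because a non-zero multiplication operator has infinite rank. We say that $T$ lies \emph{over} $D$.

Let $T=D+P\in\GG$ and let $W\subset F$ be a finite-dimensional subspace containing the image of $P$. Then $W+D(E)=F$, and the exact sequence
\[
0\to\ker D\to D^{-1}(W)\xrightarrow{\,D\,}W\to\coker D\to0
\]
identifies $\det D$ with $\Lambda^{\max}D^{-1}(W)\otimes(\Lambda^{\max}W)^*$. These identifications are the local charts of $\Det(L)$. The operator $T$ restricts to an isomorphism $D^{-1}(W)\to W$, which orients this line. The orientation does not change when $W$ is enlarged to $W'$, since $T$ and $D$ induce the same map $D^{-1}(W')/D^{-1}(W)\to W'/W$.

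Fix an orientation of $\Det(L)$. Put $\nu(T)=0$ if the orientation of $\det D$ given by $T$ agrees with it, and $\nu(T)=1$ otherwise. The construction gives three properties.
\begin{enumerate}[(O1)]
\item For fixed $P$, $\nu(D+P)$ is a locally constant function of $D$. Indeed, the same $W$ serves for all nearby operators.
\item If $T$ and $T'$ lie over the same $D$, then $(-1)^{\nu(T)+\nu(T')}$ is the sign of $\det(T^{-1}T')$. Indeed, if $W$ serves for both, $T^{-1}T'-\id$ takes its values in $D^{-1}(W)$, and the determinant is by definition that of the restriction to this space.
\item $\nu(h^{-1}Th)=\nu(T)+\sigma(L,h)$. Indeed, $h$ carries the orientation given by $T$ to the one given by $h^{-1}Th$.
\end{enumerate}

For $T=D+P$, define the (negative) transpose $\tau_m(T):E\to F$ by
\begin{equation}\label{transpose}
\pair{s}{\tau_m(T)s'}_m=-\pair{s'}{Ts}_m\qquad\text{for all }s,s'\in E.
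\end{equation}
Since $m$ is holomorphic for $D_m$, the form $m(s,D_ms')+m(s',D_ms)$ is the exterior derivative of $m(s,s')$. Stokes' theorem then gives $\tau_m(D_m)=D_m$. Any other element of $\rop{L}$ is $D_m+\alpha$ for an invariant $(0,1)$-form $\alpha$, and so
\begin{equation}\label{explicit}
\tau_m\Bigl(D_m+\alpha+\sum_j\pair{\cdot}{\eta_j}\,\eta_j'\Bigr)=D_m-\alpha-\sum_j\pair{\cdot}{\eta_j'}\,\eta_j .
\end{equation}
If $T$ is surjective, $\tau_m(T)$ is injective by \eqref{transpose}. Hence $\tau_m$ is an involution of $\GG$.

\begin{Proposition}\label{key}
For every $T\in\GG$, we have $\nu(\tau_m(T))=\nu(T)+d(m)$.
\end{Proposition}

\begin{proof}
Write $\tau=\tau_m$. We show that $\nu(\tau T)+\nu(T)$ is constant on $\GG$, then compute it over $D_m$.

Let $T$ and $T'$ lie over the same $D$, and write $A=T^{-1}T'=\id+\sum_j\pair{\cdot}{\eta_j}s_j$. By \eqref{transpose},
\[
\pair{s}{(\tau T')s'}=-\pair{s'}{TAs}=\pair{As}{(\tau T)s'}.
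\]
Therefore $(\tau T')(\tau T)^{-1}=\id+\sum_j\pair{s_j}{\cdot}\,\eta_j$. This operator and $A$ both have determinant $\det(\delta_{jl}+\pair{s_j}{\eta_l})$. By (O2), $\nu(\tau T)+\nu(T)$ depends only on $D$. By (O1) and \eqref{explicit} it is locally constant in $D$. As $\rop{L}$ is connected, it is constant.

Now take a basis $s_1,\ldots,s_d$ of $\ker D_m$, where $d=d(m)$. Choose $\eta_1,\ldots,\eta_d\in F$ with $\pair{s_l}{\eta_j}=\delta_{jl}$, and put
\[
P=\sum_{j=1}^d\pair{\cdot}{\eta_j}\,\eta_j,\qquad T=D_m+P.
\]
We have $E=\ker D_m\oplus\ker P$. Suppose that $Ts=0$. Since $\pair{s_l}{D_ms}=-\pair{s}{D_ms_l}=0$, pairing with $s_l$ gives $\pair{s}{\eta_l}=0$ for all $l$. So $Ps=0$, then $D_ms=0$, and $s=0$. Thus $T\in\GG$.

By \eqref{explicit}, $\tau T=D_m-P$. The operator $T^{-1}(\tau T)$ is therefore $-\id$ on $\ker D_m$ and $\id$ on $\ker P$. Its determinant is $(-1)^d$, and (O2) concludes the proof.
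\end{proof}

\begin{proof}[Proof of Theorem \ref{spinor}]
The pairings of $m$ and $hm$ are related by $\pair{s}{\eta}_{hm}=\pair{hs}{\eta}_m=\pair{s}{h\eta}_m$. For $T\in\GG$ this gives
\[
\pair{s}{h^{-1}Ths'}_{hm}=\pair{s}{Ths'}_m=-\pair{hs'}{\tau_m(T)s}_m=-\pair{s'}{\tau_m(T)s}_{hm},
\]
which says that
\[
h^{-1}Th=\tau_{hm}\bigl(\tau_m(T)\bigr).
\]
Apply Proposition \ref{key} to $(L,hm)$ and to $(L,m)$. We obtain $\nu(h^{-1}Th)=\nu(T)+d(m)+d(hm)$, and the result follows from (O3).
\end{proof}

\begin{Example}
Let $g=1$ and $L=\TCC$, and let $m$ be given by an invariant holomorphic $1$-form, so that $d(m)=1$. The bundle $(L,D_{hm})$ has degree zero, and it is holomorphically trivial exactly when $h$ has a smooth square root. So $h$ reverses the orientations of $\Det(\TCC)$ if and only if it has odd winding number along some loop.
\end{Example}

\subsection{The sign of an arbitrary automorphism}

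\begin{proof}[Proof of Theorems \ref{thA} and \ref{thB}]
Let $f\in\raut{N}$, let $h=\det f$, and let $\zeta=(L,m)$ be any real $Spin$ structure. We use in turn Theorem \ref{reduction}, Lemma \ref{pin}(i), and Theorem \ref{spinor} together with (S2):
\begin{equation}\label{final}
\Delta(N,f)=\Delta(L,h)=\sigma(L,h)+\beta(h,w_\zeta)=\Ar(h,\zeta)+\beta(h,w_\zeta)=s_{top}(h).
\end{equation}
By the definition \eqref{delta} of $\Delta$, this reads $\sigma(N,f)=\sum_ip_i(f)+s_N(f)$, which is Theorem \ref{thB}.

If $\deg N=g+1\bmod2$, then by (S1) we can choose $\zeta$ with $w_\zeta=w_1(\RR N)$. The two terms $\beta$ in $s_N(f)$ cancel, so $s_N(f)=\Ar(h,\zeta)=\Ar^{w_1(\RR N)}(f)$. This is Theorem \ref{thA}.
\end{proof}

\begin{Remark}\label{indep}
The left-hand side of \eqref{final} does not involve $\zeta$. Hence $s_{top}(h)$ is independent of $\zeta$, and $\Ar(h,\zeta)$ depends only on $h$ and $w_\zeta$. It also follows that $s_{top}$, $s_N$ and $\Ar^w$ are homomorphisms. These facts, proved separately in \cite{Cre}, were not used above.
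\end{Remark}

\begin{thebibliography}{99}

\bibitem{At}
M.~F. \textsc{Atiyah}: Riemann surfaces and spin structures. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 4:47--62, 1971.

\bibitem{BF}
P. \textsc{Benevieri} and M. \textsc{Furi}: A simple notion of orientability for Fredholm maps of index zero between Banach manifolds and degree theory. \emph{Ann. Sci. Math. Qu\'ebec}, 22:131--148, 1998.

\bibitem{Cre}
R. \textsc{Cr\'etois}: Automorphismes r\'eels d'un fibr\'e et op\'erateurs de Cauchy-Riemann. arXiv:1110.6899, 2011.

\bibitem{Cre2}
R. \textsc{Cr\'etois}: D\'eterminant des op\'erateurs de Cauchy-Riemann r\'eels et application \`a l'orientabilit\'e d'espaces de modules de courbes r\'eelles. arXiv:1207.4771, 2012.

\bibitem{Geo}
P. \textsc{Georgieva}: The orientability problem in open Gromov-Witten theory. arXiv:1207.5471, 2012.

\bibitem{GZ1}
P. \textsc{Georgieva} and A. \textsc{Zinger}: The moduli space of maps with crosscaps: Fredholm theory and orientability. arXiv:1301.1074, 2013.

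\bibitem{GZ2}
P. \textsc{Georgieva} and A. \textsc{Zinger}: Orientability in real Gromov-Witten theory. arXiv:1308.1347, 2013.

\bibitem{GH}
B.~H. \textsc{Gross} and J. \textsc{Harris}: Real algebraic curves. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 14(2):157--182, 1981.

\bibitem{Joh}
D. \textsc{Johnson}: Spin structures and quadratic forms on surfaces. \emph{J. London Math. Soc. (2)}, 22(2):365--373, 1980.

\bibitem{KT}
R.~C. \textsc{Kirby} and L.~R. \textsc{Taylor}: Pin structures on low-dimensional manifolds. In \emph{Geometry of low-dimensional manifolds, 2}, London Math. Soc. Lecture Note Ser. 151, pages 177--242. Cambridge Univ. Press, 1990.

\bibitem{MS}
D. \textsc{McDuff} and D. \textsc{Salamon}: \emph{$J$-holomorphic curves and symplectic topology}. Amer. Math. Soc. Colloq. Publ. 52, 2004.

\bibitem{Nat}
S.~M. \textsc{Natanzon}: \emph{Moduli of Riemann surfaces, real algebraic curves, and their superanalogs}. Transl. Math. Monogr. 225, Amer. Math. Soc., 2004.

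\bibitem{OT1}
C. \textsc{Okonek} and A. \textsc{Teleman}: Abelian Yang-Mills theory on Real tori and Theta divisors of Klein surfaces. arXiv:1011.1240, 2010.

\bibitem{OT2}
C. \textsc{Okonek} and A. \textsc{Teleman}: Symmetric theta divisors of Klein surfaces. arXiv:1112.5831, 2011.

\bibitem{Zin}
A. \textsc{Zinger}: The determinant line bundle for Fredholm operators: construction, properties, and classification. arXiv:1304.6368, 2013.

\end{thebibliography}

\end{document}
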